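\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bL}{\mathbb{L}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Homological, motivic and arithmetic stability]{The equivalence of homological, motivic and arithmetic stability for algebraic configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

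\begin{document}

\begin{abstract}
Kupers and Miller asked when stability in the Grothendieck ring of varieties is equivalent to rational homological stability. We prove the equivalence for every smooth sequence of spaces of $n$ points on a variety defined by finitely many algebraic equations and inequations on subtuples. Both properties are also equivalent to integral representation stability, to convergence of point counts over fixed finite fields, and to a decidable geometric condition. The first equivalence also holds for all open subsets of symmetric powers of a smooth irreducible variety that are closed under deleting points. It fails if one allows data attached to pairs of points.
\end{abstract}

\maketitle

\section{Introduction}

This paper turns a heuristic of Vakil and Wood \cite{VW} into a theorem for a large class of configuration spaces. The heuristic says that a natural sequence of varieties has rational homological stability exactly when its normalized classes in the Grothendieck ring converge. It led to their Conjecture F, proved by Kupers and Miller \cite{KM} and by Tran (see \cite{KMT}). Kupers and Miller observed that they knew of no case where the heuristic mispredicts stability, and asked for conditions under which the two kinds of stability are equivalent. The difficulty is that a class in the Grothendieck ring sees only an alternating sum of cohomology groups, in which growing groups may cancel.

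Our varieties are reduced, quasi-projective and complex unless stated otherwise, and may be reducible. We write $[n]=\{1,\ldots,n\}$, and $\fS_n$ for the symmetric group.

\begin{definition}\label{deffamily}
Let $B$ and $X$ be varieties, let $k\geq1$, and let $Y_k\subset B\times X^k$ be locally closed and $\fS_k$-invariant. For $n\geq k$ put
\[Y_n=\{(b,x)\in B\times X^n : (b,x_S)\in Y_k\text{ for all }S\subset[n]\text{ with }|S|=k\},\qquad C_n=Y_n/\fS_n.\]
We call $Y$ a \textit{configuration family}. It is \textit{smooth} if $Y_n$ is non-empty, smooth and equidimensional for all large $n$.
\end{definition}

For $X$ smooth and irreducible, the examples include the symmetric powers, their strata $S_{1^j\lambda}(X)$, and the complements of closures $W_{1^j\lambda}(X)$ of Conjecture F. They also include points in general position, points on a varying member of a linear system, and tuples of commuting regular matrices. Since closed conditions are allowed, some smooth families are stable and some are not. The following condition decides which.

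\begin{definition}\label{defsplit}
An irreducible closed subvariety $V\subset X$ is \textit{admissible} at $b\in B$ if $(b,x)\in Y_k$ for general $x\in V^k$. Let $d$ be the largest dimension of an admissible subvariety, over all $b$. The family is \textit{split} if there are $b\in B$ and distinct $d$-dimensional irreducible closed subvarieties $V_1,V_2\subset X$ such that $(b,x)\in Y_{2k}$ for general $x\in V_1^k\times V_2^k$.
\end{definition}

Let $\bL=[\bA^1]$. We call a sequence $C_n$ \textit{motivically stable} if $\bL^{-\dim C_n}[C_n]$ converges in the weight topology on $K_0(\mathrm{Var})[\bL^{-1}]$ (see \cite{Bi}). Concretely, for each $w$ the weight $w$ part of its virtual Hodge structure is eventually constant. To count points, we spread out $B$, $X$ and $Y_k$ over a finitely generated ring $R\subset\bC$. For a homomorphism $R\to\bF_q$, we write $\#C_n(\bF_q)$ for the number of Frobenius-stable $\fS_n$-orbits in $Y_n(\bar\bF_q)$.

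\begin{theorem}\label{main}
For a smooth configuration family the following are equivalent.
\begin{enumerate}[(i)]
\item For each $i$, $\dim H_i(C_n;\bQ)$ is bounded in $n$.
\item For each $i$, the transfer $H_i(C_{n+1};\bQ)\to H_i(C_n;\bQ)$ is an isomorphism for $n\gg i$.
\item For each $i$, the FI-module $n\mapsto H^i(Y_n;\bZ)$ is finitely generated.
\item The sequence $C_n$ is motivically stable.
\item There is a non-zero $f\in R$ such that, for every $R[1/f]\to\bF_q$, the numbers $q^{-\dim C_n}\#C_n(\bF_q)$ converge as $n\to\infty$.
\item The family is not split.
\end{enumerate}
\end{theorem}

For families defined over $\bar\bQ$, condition (vi) can be decided by an algorithm (Remark \ref{remdefinable}). Cancellation cannot hide instability because the first unstable cohomology always comes from algebraic cycles.

\begin{theorem}\label{gap}
If a smooth configuration family is split, there are an integer $c\geq0$ and a real number $\epsilon>0$ with the following properties. The FI-module $H^i(Y_n;\bZ)$ is finitely generated for $i<2c$. For large $n$, classes of algebraic cycles span a subspace of dimension at least $\epsilon2^n$ in $H^{2c}(Y_n;\bQ)$, and of dimension at least $\epsilon n$ in $H^{2c}(C_n;\bQ)$.
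\end{theorem}

\begin{example}
Let $Y_n$ consist of the $n$-tuples of pairwise commuting non-central elements of $G=\mathrm{GL}_2$ or $\mathrm{SL}_2$. It is open in a fiber power of the smooth family of centralizers. For $\mathrm{GL}_2$ these centralizers are irreducible, so all six statements hold. In $\mathrm{SL}_2$ the centralizer of a non-trivial unipotent element has two components, so all six fail.
\end{example}

For open conditions we can allow infinitely many. We can then also use the finer dimension topology of \cite{VW}, provided that $\bL^{-n\dim X}[\Sym^nX]$ converges in it. This property, called MSSP, holds for stably rational $X$ \cite{VW}, but is not expected in general \cite{Li}.

\begin{theorem}\label{open}
Let $X$ be smooth and irreducible of dimension $d\geq1$. Let $W_n\subset\Sym^nX$, $n\geq0$, be non-empty Zariski open subsets whose union is closed under passing to subcycles. Let $Z_n$ be the set of cycles in $\Sym^nX\setminus W_n$ all of whose proper subcycles lie in this union. The following are equivalent.
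\begin{enumerate}[(i)]
\item For each $i$, $\dim H_i(W_n;\bQ)$ is eventually constant.
\item The sequence $W_n$ is motivically stable.
\item $\codim Z_n\to\infty$, where $\codim\emptyset=\infty$.
\end{enumerate}
If $X$ satisfies MSSP, they are also equivalent to convergence of $\bL^{-dn}[W_n]$ in the dimension topology.
\end{theorem}

Smoothness is needed in Theorem \ref{main}: the symmetric powers of two crossing affine lines are contractible, but form a split family. It also matters that the variables in Definition \ref{deffamily} are attached to single indices.

\begin{theorem}\label{counter}
There are smooth irreducible $\fS_n$-varieties $Y_n$, with variables attached to at most two indices and a fixed finite list of conditions on at most three indices, such that $C_n=Y_n/\fS_n$ has the following properties. The classes $\bL^{-\dim C_n}[C_n]$ converge to $1$ in the dimension topology, $\#C_n(\bF_q)=q^{\dim C_n}$ for all odd $q$, and $\dim H_3(C_n;\bQ)\to\infty$.
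\end{theorem}

The closest earlier result is due to Petersen \cite{Pe}. He proved statement (iii) of Theorem \ref{main}, and a Borel--Moore version for singular $X$, when $B$ is a point, $X$ is irreducible and $Y_k$ is open. Such families are never split. Church--Ellenberg--Farb \cite{CEF2} and Farb--Wolfson \cite{FW} deduce convergence of point counts from representation stability under an additional bound on the growth of Betti numbers. Our proof of (v) needs no such bound, though it does not express the limit in terms of stable cohomology. Parallel homological, motivic and arithmetic results for particular families appear in \cite{FWW,BDH,DH,CH}. The new points here are the treatment of arbitrary closed conditions, the necessary and sufficient criterion, and the passage from motivic or arithmetic stability back to homology. We do not give explicit stable ranges.

\subsection{Outline}
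Section \ref{secfiber} proves a relative form of Petersen's theorem. Section \ref{secstructure} shows that all but boundedly many points of any configuration can move freely on a subvariety of bounded degree. Sections \ref{secunsplit} and \ref{secsplit} treat unsplit and split families, and Section \ref{seccount} treats point counts. Theorems \ref{open} and \ref{counter} are proved in Sections \ref{secinfinite} and \ref{seccounter}.

\section{Open subsets of fiber powers}\label{secfiber}

An FI-module is a functor from finite sets and injections to abelian groups. If it is only defined on sets of size at least $k$, we extend it by zero. Submodules of finitely generated FI-modules are finitely generated \cite{CEFN}. If $M$ is finitely generated, then $\dim M_n\otimes\bQ$ is eventually polynomial, and the maps $(M_n\otimes\bQ)_{\fS_n}\to(M_{n+1}\otimes\bQ)_{\fS_{n+1}}$ are eventually isomorphisms \cite{CEF1}. Our groups $M_n$ will all be finitely generated. Hence finite generation of $M$ depends only on large $n$, and it follows from finite generation of a shift $n\mapsto M_{m+n}$.

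\begin{proposition}\label{propfiber}
Let $\cV\to T$ be a smooth morphism of relative dimension $d$ whose non-empty fibers are irreducible. Let $U_k\subset\cV^k_T$ be an $\fS_k$-invariant Zariski open subset of the fiber power. Let $U_n\subset\cV_T^n$ consist of the tuples all of whose $k$-subtuples lie in $U_k$. Then the FI-module $H^i(U_n;\bZ)$ is finitely generated for every $i$.
\end{proposition}

For $|S|<k$, define $U_S\subset\cV_T^S$ as the image of $U_k$ under a projection; it is open. In the next two lemmas $T$ is a point, $V=\cV$, and $U_k\neq\emptyset$. A \textit{circuit} of $x\in V^n$ is a minimal set $S$ with $x_S\notin U_S$. Circuits have between $1$ and $k$ elements.

\begin{lemma}\label{lemcircuit}
Suppose none of the sets $S_1,\ldots,S_r\subset[n]$ is contained in the union of its predecessors. Then the locus of $x\in V^n$ having all of them as circuits has codimension at least $r$.
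\end{lemma}

\begin{proof}
Choose $i_t\in S_t\setminus\bigcup_{u<t}S_u$, and order the coordinates so that $i_t$ comes after the rest of $S_t$ for each $t$. The tuple $x_{S_t\setminus i_t}$ has size less than $k$ and lies in $U_{S_t\setminus i_t}$, so it extends to a point of $U_{S_t}$. The earlier coordinates therefore confine $x_{i_t}$ to a proper closed subset of the irreducible variety $V$.
\end{proof}

The \textit{total fiber} of a cube of chain complexes indexed by $S\subset[n]$ is its total complex, with the term at $S$ shifted down by $n-|S|$.

\begin{lemma}\label{lemcube}
The total fiber of $S\mapsto C_*(U_S)$ has no homology in degrees less than $n/k$.
\end{lemma}

\begin{proof}
Assume $n\geq1$. We first prove the claim for the cube of open sets $O_S=U_S\times V^{[n]\setminus S}\subset V^n$. Form the complex of sheaves $F$ with $F^p=\bigoplus_{|S|=n-p}\bZ_{O_S}$, using extension by zero. By Poincar\'e duality, the homology of the total fiber in degree $i$ is $H_c^{2dn-i}(V^n;F)$.

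Let $K$ be the acyclic complex with basis all $S\subset[n]$, placed in degree $n-|S|$, whose differential deletes elements. The stalk $F_x$ is the subcomplex spanned by the sets containing no circuit of $x$. Let $K_I$ be the quotient of $K$ with basis the sets containing $I$. There is an exact sequence
\[0\to F_x\to K\to\bigoplus_{I_1}K_{I_1}\to\bigoplus_{I_1\subsetneq I_2}K_{I_2}\to\cdots,\]
where the $I_t$ are non-empty unions of circuits. Indeed, the poset of such unions inside a given $S$ is empty or has a largest element. (This is the lcm-lattice argument of \cite{GPW}.) The complex $K_I$ is acyclic unless $I=[n]$, when it is $\bZ$ in degree $0$. So if $H^p(F_x)\neq0$, there is a chain $I_1\subsetneq\cdots\subsetneq I_p=[n]$. Refining it gives $r\geq\max(p,n/k)$ circuits as in Lemma \ref{lemcircuit}.

The constructible sheaf $\mathcal H^p(F)$ is therefore supported in codimension at least $\max(p,n/k)$. It contributes to $H^*_c(V^n;F)$ only in degrees at most $2dn-2\max(p,n/k)+p\leq2dn-n/k$. This proves the claim for the cube $O_S$.

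Each edge of the original cube factors as $U_S\to U_{S\setminus i}\times V\to U_{S\setminus i}$. The fiber of a composite is an extension of the two fibers. Applying this in each of the $n$ directions filters the total fiber, with one piece for each $I\subset[n]$. That piece is the total fiber of the cube $(O_S)_{S\subset I}$ in $V^I$, tensored with $\tilde C_*(V)^{\otimes(n-|I|)}$. As $V$ is connected, its homology lies in degrees at least $|I|/k+n-|I|\geq n/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfiber}]
For a cochain complex $D$ of FI-modules, let $Q_n(D)$ be the total complex of $(D(S))_{S\subset[n]}$, with $D^i(S)$ in degree $i-n+|S|$. Take $D=C^*(U_\bullet;\bZ)$.

For smooth $f\colon M\to T$ put $h(M)=Rf_!f^!\bZ$. This is a functor to the derived $\infty$-category of sheaves on $T$. Its stalk at $t$ is $C_*(M_t)$, and $R\mathrm{Hom}(h(M),\bZ)=C^*(M)$. By Lemma \ref{lemcube}, the total fiber of $S\mapsto h(U_S)$ has stalks in homological degrees at least $n/k$. (Where the fiber of $U_k$ is empty, the whole cube has zero stalks.) Applying $R\mathrm{Hom}(-,\bZ)$ gives $H^i(Q_n(D))=0$ for $i<n/k$.

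We finish by attaching free modules, in the spirit of \cite{GL}. For a complex $P$ of $\fS_m$-modules, let $M(P)$ be the induced FI-complex $S\mapsto\bigoplus_{S'\subset S,|S'|=m}P(S')$. Then $Q_m(M(P))=P$, and $Q_n(M(P))$ is acyclic for $n\neq m$. Put $D_0=D$, and let $D_{m+1}$ be the cone of $M(D_m([m]))\to D_m$. By induction, $D_m([n])$ is acyclic for $n<m$ and $Q_n(D_m)\simeq Q_n(D)$ for $n\geq m$. Hence $D_m([m])\simeq Q_m(D)$, and we have exact sequences
\[M(H^iQ_m(D))\to H^i(D_m)\to H^i(D_{m+1}).\]
For $m>ki$ the second map is injective. Each $D_m([n])$ is acyclic for large $m$, so $H^i(D_m)=0$ for $m>ki$. The left-hand terms are finitely generated, and descending induction on $m$ shows that $H^i(D)$ is too.
\end{proof}

\section{The structure of a configuration}\label{secstructure}

In this section we describe the points of an arbitrary configuration family. Related descriptions of symmetric closed subvarieties are given in \cite{NS,DEF}. We need a pointwise version with uniform constants. Lemmas \ref{lemspan} and \ref{lemdecomp} hold over any algebraically closed field.

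Write $Y_k=A\setminus A'$ with $A$ and $A'$ closed and invariant. After a Veronese embedding $X\subset\bP(E)$, both are cut out by equations which are linear in each $x_i$. A tuple \textit{satisfies the equations} if all of its $k$-subtuples lie in $A$. Put $\nu=\dim E$. For a subspace $\Lambda\subset E$, we call $X_\Lambda=X\cap\bP(\Lambda)$ a \textit{linear section}. By B\'ezout's theorem, the number and the degrees of its components are bounded independently of $\Lambda$.

\begin{lemma}\label{lemspan}
Each $y=(b,x)\in Y_n$ determines a subspace $\Lambda(y)$, independent of the ordering and compatible with field automorphisms fixing the family, with the following properties. At most $k\nu^2$ of the $x_i$ lie outside $X_{\Lambda(y)}$. These points, together with any finite list of points of $X_{\Lambda(y)}$, satisfy the equations at $b$.
\end{lemma}

\begin{proof}
We use an argument familiar from matroid base packing \cite{Ed}. The function
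\[\phi(\Lambda)=\#\{i:x_i\in X_\Lambda\}-k\nu\dim\Lambda\]
satisfies $\phi(\Lambda+\Lambda')+\phi(\Lambda\cap\Lambda')\geq\phi(\Lambda)+\phi(\Lambda')$. So it has a unique largest maximizer $\Lambda=\Lambda(y)$. Comparison with $E$ gives the first assertion. Comparison with a hyperplane in $\Lambda$ shows that the hyperplane misses at least $k\nu$ of the $x_i$ in $X_\Lambda$. We can therefore choose $k$ bases of $\Lambda$ from the $x_i$, with disjoint index sets.

Now evaluate an equation of $A$ on a $k$-tuple made of outside points and arbitrary points of $X_\Lambda$. Expand each of the latter in a different one of the bases. By multilinearity we get a linear combination of values on $k$-subtuples of $y$, and these vanish.
\end{proof}

Let $s$ be $k\nu^2$ plus $k$ times a bound for the number of components of a linear section.

\begin{definition}
A \textit{decomposition} of $y=(b,x)\in Y_n$ consists of a subspace $\Lambda$, distinct components $V_1,\ldots,V_r$ of $X_\Lambda$, and a partition $[n]=I_0\sqcup\cdots\sqcup I_r$, subject to three conditions:
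\begin{enumerate}[(i)]
\item $|I_0|\leq s$;
\item for $a\geq1$ we have $|I_a|\geq k$ and $x_i\in V_a$ for all $i\in I_a$;
\item $x_{I_0}$ together with any list of points of $X_\Lambda$ satisfies the equations at $b$.
\end{enumerate}
The point $y$ is \textit{split} if it has a decomposition in which two of the $V_a$ have dimension $d$.
\end{definition}

\begin{lemma}\label{lemdecomp}
\begin{enumerate}[(a)]
\item Every $y\in Y_n$ has a decomposition.
\item Given a decomposition and integers $u_a\geq0$, the set of $z\in\prod V_a^{u_a}$ with $(y,z)\in Y$ is open and dense. In particular each $V_a$ is admissible.
\item Every admissible subvariety lies in an admissible component of a linear section. The family is split if and only if it has a split point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\Lambda=\Lambda(y)$ and assign each $x_i\in X_\Lambda$ to a component containing it. Put in $I_0$ the outside points and those assigned to a component that receives fewer than $k$ points.

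For (b), the equations hold for all $z$. Each $k$-subtuple of $(y,z)$ avoids $A'$ for some $z$, since we may take its new entries to be unused points of $x_{I_a}$. This gives finitely many non-empty open conditions on an irreducible variety.

For (c), let $V$ be admissible at $b$ and let $\Lambda$ be its span. By multilinearity, all tuples on $X_\Lambda$ satisfy the equations at $b$. Hence any component of $X_\Lambda$ containing $V$ is admissible. If $V_1,V_2$ are as in Definition \ref{defsplit}, the same argument applies to the span of $V_1\cup V_2$. By maximality of $d$, both are components of this linear section. So a general point of $\{b\}\times V_1^k\times V_2^k$ is split. The converse follows from (b).
\end{proof}

\begin{remark}\label{remdefinable}
By Lemma \ref{lemdecomp}(c), only subvarieties of bounded degree matter in Definition \ref{defsplit}. Dimension and geometric irreducibility are constructible in families, so the value of $d$ and the property of being split are first-order conditions on the coefficients of the defining equations. They are therefore decidable over $\bar\bQ$, by quantifier elimination. They are also the same over $\bC$ as over $\bar\bF_q$ for every $R[1/f]\to\bF_q$, for a suitable $f\neq0$.
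\end{remark}

From now until the end of Section \ref{secsplit}, $Y$ is a smooth family over $\bC$. Fix a countable algebraically closed field of definition $\kappa\subset\bC$. Let $\delta(y)$ be the transcendence degree of $\kappa(y)$ over $\kappa$. The dimension of a variety defined over $\kappa$ is the maximum of $\delta$ on it.

Given a decomposition of $y\in Y_n$, let $\kappa'$ be the algebraic closure of $\kappa(b,\Lambda,x_{I_0})$. Its transcendence degree over $\kappa$ is bounded, and the $V_a$ are defined over it. Call $i$ \textit{free} if $i\in I_a$ for some $a\geq1$ with $\dim V_a=d$, and $x_i$ is a generic point of $V_a$ over $\kappa'(x_1,\ldots,x_{i-1})$. Adjoin the coordinates one at a time. A free index contributes $d$ to the transcendence degree, and a non-free index outside $I_0$ contributes at most $d-1$. So for a constant $s'$,
\begin{equation}\label{eqfree}\delta(y)\leq dn+s'-\#\{\text{non-free indices}\}.\end{equation}

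\begin{lemma}\label{lemdim}
There is $e\geq0$ such that $\dim Y_n=dn+e$ for all large $n$.
\end{lemma}

\begin{proof}
Admissible subvarieties exist by Lemma \ref{lemdecomp}. The definition of $d$ and \eqref{eqfree} give $0\leq\dim Y_n-dn\leq s'$. If $n>s'$ and $\delta(y)=\dim Y_n$, then $y$ has a free index. By Lemma \ref{lemdecomp}(b) we can adjoin a generic point of a $d$-dimensional $V_a$. So $\dim Y_n-dn$ is eventually non-decreasing.
\end{proof}

Fix $n_0\geq\max(k,e)$ such that $Y_n$ is smooth of pure dimension $dn+e$ for $n\geq n_0$. For such $n$ and $y\in Y_n$, the Zariski closure of $y$ over $\kappa$ has codimension $\gamma(y)=dn+e-\delta(y)$. Define
\[c=\min\{\gamma(y): y\in Y_n\text{ is split},\ n\geq n_0\}.\]
By Lemma \ref{lemdecomp}, $c=\infty$ exactly when the family is not split.

\section{The proof for unsplit families}\label{secunsplit}

We prove the following statement for all smooth families, since the split case needs it too.

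\begin{proposition}\label{proptame}
For every $t\geq0$ there are an integer $m$ and open subsets $U_n\subset Y_{m+n}$, defined over $\kappa$ and compatible with permuting and forgetting the last $n$ points, such that:
\begin{enumerate}[(a)]
\item the FI-module $H^i(U_n;\bZ)$ is finitely generated for all $i$;
\item $Y_{m+n}\setminus U_n$ has codimension at least $\min(c,t+1)$.
\end{enumerate}
\end{proposition}

The first $m$ points will select, by majority, one component of the space of positions for a further point. The set $U_n$ will consist of the configurations in which all but boundedly many of the other points lie on that component.

For $y\in Y_n$ with $n\geq n_0$, let $R(y)\subset X$ be the set of $x$ such that $(y,x)\in Y_{n+1}$ and $Y_{n+1}\to Y_n$ is a submersion at $(y,x)$. It is open in the fiber over $y$, and smooth of pure dimension $d$. We write $y_S=(b,x_S)$.

\begin{lemma}\label{lemregular}
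Let $y\in Y_n$ and $S\subset[n]$ with $|S|\geq n_0$.
\begin{enumerate}[(a)]
\item If $(y,x)\in Y_{n+1}$ and $x\in R(y_S)$, then $x\in R(y)$.
\item If $n>n_0$, then $x_i\in R(y_{[n]\setminus i})$ for all but at most $e$ indices $i$.
\item Suppose $y$ has a decomposition with $\dim V_a=d$, and $x_S$ contains $n_0$ independent generic points of $V_a$ over $\kappa'$. Then $R(y_S)\cap V_a$ is open and dense in $V_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of a map forgetting one point has kernel of dimension at least $d$, with equality exactly at submersive points. The kernel at $(y,x)$ injects into the kernel at $(y_S,x)$, which gives (a). The $n$ kernels at $y$ are supported in different coordinates, so they are independent subspaces of a space of dimension $dn+e$. This gives (b).

For (c), openness holds because $(y_S,x)$ satisfies the equations for every $x\in V_a$. Apply (b) to a generic $(n_0+1)$-tuple on $V_a$. As $n_0+1>e$, one forgetful map is a submersion there, and by symmetry all are. By (a) and Lemma \ref{lemdecomp}(b), a generic point of $V_a$ over $\kappa'(y)$ lies in $R(y_S)$.
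\end{proof}

For $y\in Y_n$ with $n\geq n_0+2$, call indices $i\neq l$ \textit{linked} if $x_i$ and $x_l$ lie in the same connected component of $R(y_{[n]\setminus\{i,l\}})$. This is a Zariski open condition on $y$, defined over $\kappa$. Indeed, for a smooth morphism, the pairs of points in the same component of a fiber form an open subset of the fiber square \cite[15.6.5]{EGA}.

For $m>n_0$, let $\cV\subset Y_{m+1}$ be the open set of $(y,x)$ such that $x\in R(y)$ and the last index is linked to more than $m/2$ of the others.

\begin{lemma}\label{lemmajority}
The map $\cV\to Y_m$ is smooth of relative dimension $d$, and its non-empty fibers are irreducible.
\end{lemma}

\begin{proof}
Smoothness holds by definition. Any $x,x'\in\cV_y$ are linked to a common index $l$, so they lie in one component $\Gamma$ of $R(y_{[m]\setminus l})$. This component is open in the fiber over $y_{[m]\setminus l}$, and that fiber contains $R(y)$. So the components of $R(y)$ through $x$ and $x'$ both meet $\Gamma$ in non-empty open subsets. All three varieties are irreducible of dimension $d$, hence have the same closure. Thus $\cV_y$ is an open subset of a single component of $R(y)$.
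\end{proof}

For $y\in Y_{m+n}$, call an index $i>m$ \textit{stray} if $(y_{[m]},x_i)\notin\cV$. Let $U_n^j\subset Y_{m+n}$ be the open set of points with at most $j$ stray indices.

\begin{lemma}\label{lemstray}
For all $i$ and $j$, the FI-module $H^i(U^j_n;\bZ)$ is finitely generated.
\end{lemma}

\begin{proof}
Put $U_n^{-1}=\emptyset$. By induction on $j$ it suffices to treat $H^i(U_n^j,U_n^{j-1})$. For a set $J$ of $j$ indices greater than $m$, let $O_n^J$ be the open set where no index outside $J$ is stray. Let $P_n^J\subset O_n^J$ be the locus where all indices in $J$ are stray. The sets $P^J_n$ are closed in $U^j_n$ and partition $U_n^j\setminus U_n^{j-1}$, so excision gives
\[H^i(U_n^j,U_n^{j-1})=\bigoplus_JH^i(O_n^J,O_n^J\setminus P_n^J).\]
The preimage of $P_n^J$ in $U^j_{n+1}$ is $P^J_{n+1}$, so pullback respects the summands. It is therefore enough to show that one summand is finitely generated as an FI-module in the $n-j$ indices outside $J$.

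Both sides of the inclusion
\[O_n^J\subset Y_{m+j}\times_{Y_m}\cV_{Y_m}^{n-j}\]
are smooth of pure dimension $d(m+n)+e$. The inclusion is locally closed, hence open. For $n-j\geq k$, membership is detected by $k$-subtuples of the last $n-j$ points. Proposition \ref{propfiber} with $T=Y_{m+j}$ therefore applies to $O^J_n$. It also applies to $O_n^J\setminus P_n^J$, which is the part lying over an open subset of $Y_{m+j}$. The long exact sequence of the pair finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptame}]
Take $j=s'+t$, $m>2(j+n_0+e)$ and $U_n=U_n^j$. Part (a) is Lemma \ref{lemstray}. For (b), we must show that $y\in U_n$ whenever $y$ is not split and $\gamma(y)\leq t$.

Choose a decomposition of $y$. By \eqref{eqfree} at most $j$ indices are not free. Since $y$ is not split, all free indices belong to one component, say $V_1$. Choose a set $G\subset[m]$ of $n_0$ free indices. It suffices to show that a free index $i>m$ is not stray.

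The point $x_i$ is generic on $V_1$ over $\kappa'(x_1,\ldots,x_m)$. By Lemma \ref{lemregular}(c) it lies in $R(y_{[m]})$, and in the irreducible set $R(y_{[m]\setminus l})\cap V_1$ for each $l\in[m]\setminus G$. By Lemma \ref{lemregular}(b), this set also contains $x_l$ for at least $m-j-n_0-e>m/2$ values of $l$. So $(y_{[m]},x_i)\in\cV$.
\end{proof}

For $i<2c$, take $t=i$. The complement of $U_n$ then has real codimension greater than $i$, so $H^i(Y_{m+n};\bZ)$ injects into $H^i(U_n;\bZ)$. We conclude that
\begin{equation}\label{eqfg}H^i(Y_n;\bZ)\text{ is a finitely generated FI-module for all }i<2c.\end{equation}

In particular (vi) implies (iii) in Theorem \ref{main}. Statement (iii) implies (ii), because the transfer is, up to a non-zero scalar, dual to the map on coinvariants of cohomology. Clearly (ii) implies (i). Finally, by Poincar\'e duality the virtual Hodge structure of $\bL^{-\dim C_n}[C_n]$ is
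\begin{equation}\label{eqhodge}\sum_i(-1)^i[H^i(C_n;\bQ)^\vee].\end{equation}
The group $H^i(C_n;\bQ)=H^i(Y_n;\bQ)^{\fS_n}$ has weights at least $i$ \cite{De}, and transfers respect mixed Hodge structures. So (ii) implies (iv).

\section{The proof for split families}\label{secsplit}

In this section $c<\infty$. Let $A_N\subset H^{2c}(Y_N;\bQ)$ be the span of the classes of algebraic cycles. Together with \eqref{eqfg}, the next proposition proves Theorem \ref{gap}.

\begin{proposition}\label{propsplit}
The dimension of $(H^{2c}(Y_N;\bQ)/A_N)^{\fS_N}$ is bounded. There is $\epsilon>0$ such that $\dim A_N^{\fS_N}\geq\epsilon N$ and $\dim A_N\geq\epsilon2^N$ for large $N$.
\end{proposition}

Take $j$, $m$ and $U_n$ from the proof of Proposition \ref{proptame} with $t=c$, and write $N=m+n$. The complement $F_n=Y_N\setminus U_n$ has codimension at least $c$. We will find many components of $F_n$ by distributing points between two subvarieties.

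Fix a split point $y\in Y_{n_1}$, $n_1\geq n_0$, with $\gamma(y)=c$, and a decomposition with $\dim V_1=\dim V_2=d$. For $u_1,u_2>m+j$ with $n_1+u_1+u_2=N$, adjoin to $y$ independent generic points over $\kappa'(y)$, of which $u_a$ lie on $V_a$. We call these points \textit{new}. The resulting $y'$ lies in $Y_N$ by Lemma \ref{lemdecomp}(b). It is split and $\gamma(y')\leq\gamma(y)$, so $\gamma(y')=c$. Let $\cZ_N$ be the set of closures over $\kappa$ of all such $y'$ and their permutations. This is an $\fS_N$-set of irreducible subvarieties of codimension $c$.

\begin{lemma}\label{lemmany}
Every member of $\cZ_N$ is a component of $F_n$. For some $\epsilon>0$ and all large $N$, the set $\cZ_N$ has at least $\epsilon N$ orbits and at least $\epsilon2^N$ elements.
\end{lemma}

\begin{proof}
Consider any permutation of $y'$. On each $V_a$, more than $j$ new points have index greater than $m$. Each is generic on $V_a$ over the field generated by $\kappa'$ and the first $m$ points. If one of them is not stray, then the fiber of $\cV$ over the first $m$ points has closure $V_a$, by Lemma \ref{lemmajority}. This cannot happen for both values of $a$. So there are more than $j$ stray indices, which proves the first claim.

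Being linked is an open condition defined over $\kappa$. Hence the graph on $[N]$ formed by the linked pairs of $y'$ depends only on the closure of $y'$. If $S$ omits two new points, Lemma \ref{lemregular}(c) shows that $R(y'_S)$ meets $V_1$ and $V_2$ in dense open subsets. These lie in different components, as $R(y'_S)$ is smooth of pure dimension $d$. So two new points are linked exactly when they were chosen on the same $V_a$.

The largest clique of the graph therefore has size between $\max(u_1,u_2)$ and $\max(u_1,u_2)+n_1$. This gives linearly many orbits. If we keep $y$ in the first $n_1$ places, the graph recovers the unordered partition of the other places into two parts. This gives $(1-o(1))2^{N-n_1-1}$ distinct elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsplit}]
Let $\mathcal I_n$ be the set of codimension $c$ components of $F_n$. There is an $\fS_n$-equivariant exact sequence
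\[H^{2c-1}(U_n;\bQ)\to\bQ[\mathcal I_n]\to H^{2c}(Y_N;\bQ)\to H^{2c}(U_n;\bQ),\]
whose middle map takes cycle classes. The outer terms have polynomially bounded dimension and bounded $\fS_n$-invariants. The quotient $H^{2c}(Y_N;\bQ)/A_N$ is a subquotient of the last term, which proves the first assertion.

The map $\bQ[\cZ_N]\to A_N$ is $\fS_N$-equivariant. As a representation of $\fS_n$, its kernel is a subquotient of the first term. So the kernel has polynomially bounded dimension and bounded $\fS_N$-invariants. Now apply Lemma \ref{lemmany}.
\end{proof}

Thus (i) of Theorem \ref{main} fails for split families. Only degrees $i\leq2c$ contribute to the weight $-2c$ part of \eqref{eqhodge}. The degrees $i<2c$ contribute a bounded amount by \eqref{eqfg}, and $A_N$ is pure of weight $2c$. So this part has virtual dimension $\dim A_N^{\fS_N}+O(1)$, which tends to infinity. Hence (iv) fails too. This proves all equivalences in Theorem \ref{main} that do not involve (v).

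\section{The proof for point counts}\label{seccount}

In this section we show that (v) and (vi) are equivalent. We invert an element of $R$ so that Remark \ref{remdefinable} applies and all residue characteristics exceed the constant $K$ below. Cycles are effective zero-cycles defined over $\bF_q$. A cycle or tuple is \textit{allowed} at $b$ if it gives a point of $Y$. Write $\Phi$ for the $q$-power Frobenius map.

We use a closed point sieve in the style of Poonen \cite{Po}. Our conditions involve several points at once, so we must also control relations among the conjugates of one closed point.

\begin{lemma}\label{lemfrob}
There is a constant $K$ such that the following holds for $q>K$. Let $V$ be a geometric component of a linear section, defined over $\bF_q$ and of dimension $d\geq1$. Let $g$ be a multilinear form over $\bar\bF_q$ in $h\leq k$ variables which does not vanish on all of $V^h$. If $a_1,\ldots,a_h$ are distinct modulo $m$, then
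\[\#\{x\in V(\bF_{q^m}):g(\Phi^{a_1}x,\ldots,\Phi^{a_h}x)=0\}\leq Kq^{dm-m/k}.\]
\end{lemma}

\begin{proof}
The residues $a_i$ leave a gap of length at least $m/k$. After replacing $x$ by a conjugate, we may assume $0\leq a_i\leq m-m/k$. Since $\deg V$ is bounded and $q$ is large, the closure $\bar V$ has a finite linear projection $\pi\colon\bar V\to\bP^d$ over $\bF_q$. The image of $\{g=0\}\cap\bar V^h$ in $(\bP^d)^h$ lies in a hypersurface $g'=0$ of bounded multidegree.

If $q$ exceeds these degrees, distinct monomials of $g'$ give distinct monomials of $g'(\Phi^{a_1}u,\ldots,\Phi^{a_h}u)$, by uniqueness of base $q$ expansions. So this is a non-zero form in $u$, of degree $O(q^{m-m/k})$. It has $O(q^{m-m/k}q^{m(d-1)})$ zeros in $\bP^d(\bF_{q^m})$. Finally, $\pi$ commutes with $\Phi$ and has fibers of bounded size.
\end{proof}

\begin{lemma}\label{lemsieve}
Fix $b\in B(\bF_q)$ and a cycle $D_0$. Let $V_1,\ldots,V_r$ be disjoint subvarieties defined over $\bF_q$, each a dense open subset of a $d$-dimensional geometric component of a linear section. Suppose that $D_0$ together with any points of the $V_a$ satisfies the equations at $b$. Choose independent uniformly random cycles $D_a$ of degree $n_a$ on $V_a$. Then the probability that $D_0+D_1+\cdots+D_r$ is allowed converges as $\min n_a\to\infty$. The limit is positive if $D_0$ together with $k$ general points on each $V_a$ is allowed.
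\end{lemma}

\begin{proof}
If $d=0$, each $V_a$ is a point and the claim is clear. Let $d\geq1$ and put $D=D_1+\cdots+D_r$. The Lang--Weil estimate gives $\#\Sym^nV_a(\bF_q)\sim\alpha_aq^{dn}$ with $\alpha_a>0$. So for large $n_a$ we have $\Pr(D\geq P)=O(q^{-d\deg P})$, uniformly in the cycle $P$.

Fix $M\geq k$, and let $D^{\leq M}$ be the part of $D$ supported on closed points of degree at most $M$. By the same asymptotic, $D^{\leq M}$ has a limiting distribution, in which the multiplicities are independent and geometrically distributed. The limiting probability of $D^{\leq M}=0$ is $\prod_{\deg P\leq M}(1-q^{-d\deg P})$, which is at least a positive constant times $M^{-r}$.

Call $D$ \textit{promising} if $D_0+D^{\leq M}$ together with $k$ general points on each $V_a$ is allowed. The probability of this event converges. With probability tending to $1$, each $D_a$ contains a closed point of degree greater than $M$. In that case $D$ is promising whenever $D_0+D$ is allowed. Both assertions will follow if the probability that $D$ is promising but $D_0+D$ is not allowed decays exponentially in $M$, uniformly for large $n_a$.

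A closed point of degree greater than $M$ is repeated in $D$ with probability $O(q^{-dM})$, so assume this does not happen. Take a forbidden $k$-subtuple of $D_0+D$. Let $P_1,\ldots,P_t$ be the closed points of $D$ of degree greater than $M$ that it uses, in order of increasing degree. Let $u$ be minimal such that the tuple stays forbidden when its entries from $P_{u+1},\ldots,P_t$ are replaced by general points of their $V_a$. Since $D$ is promising, $u\geq1$. Put $m=\deg P_u$.

The tuple becomes allowed if the entries from $P_u$ are also made general. Choose an equation of $A'$ witnessing this, and substitute the earlier entries and suitable values for the later ones. We obtain a form $g$ as in Lemma \ref{lemfrob} which vanishes on the entries from $P_u$. These are distinct conjugates of one point. The form can be chosen to depend only on the earlier entries and on the distribution of the other entries among the $V_a$, for which there are boundedly many choices. So, given the earlier entries, there are $O(m^kq^{dm-m/k})$ possibilities for $P_u$.

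The earlier entries come from $D_0$ and from fewer than $k$ other closed points of $D$, all of degree at most $m$. The number of ways to choose them, with each of these closed points $P$ weighted by $q^{-d\deg P}$, is $m^{O(1)}$. The union bound therefore gives total probability at most $\sum_{m>M}m^{O(1)}q^{-m/k}$, as required.
\end{proof}

\begin{proof}[Proof that (v) and (vi) are equivalent]
Suppose the family is split. For any $f\neq0$, Remark \ref{remdefinable} gives a map $R[1/f]\to\bF_q$ such that some $b,V_1,V_2$ as in Definition \ref{defsplit} are defined over $\bF_q$. Apply Lemma \ref{lemsieve} to $V_1\setminus V_2$ and $V_2\setminus V_1$, with $D_0=0$. Each decomposition $n=n_1+n_2$ into two large parts contributes at least a fixed positive multiple of $q^{dn}$ allowed cycles. So $q^{-dn}\#C_n(\bF_q)\to\infty$.

Suppose the family is not split, and fix $\bF_q$. There are finitely many subspaces $\Lambda$ defined over $\bF_q$. Consider the geometric components of their linear sections. Let $X'$ be the union of those of dimension less than $d$ and of the intersections of distinct ones of dimension $d$. Then $X'$ is defined over $\bF_q$ and $\dim X'<d$. Call a cycle \textit{thin} if at most $2s$ of its geometric points, counted with multiplicity, lie outside $X'$. There are $O(q^{(d-1/2)l})$ thin cycles of degree $l$.

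Let $D$ be allowed at $b\in B(\bF_q)$. The subspace $\Lambda$ of Lemma \ref{lemspan} is defined over $\bF_q$. A component of $X_\Lambda$ containing $2k$ points of $D$ is admissible, so it has dimension at most $d$. At most one such component has dimension $d$, as the family is not split over $\bar\bF_q$. If there is none, $D$ is thin. Otherwise that component $V$ is defined over $\bF_q$, and $D=D_0+D_1$ with $D_1$ on $V$ and $D_0$ thin and disjoint from $V$. Moreover $(b,V,D_0)$ satisfies the hypothesis of Lemma \ref{lemsieve}.

If $D$ has such expressions for two different $V$, then at most $4s$ of its points lie outside $X'$. Hence
\[\#C_n(\bF_q)=\sum_{(b,V,D_0)}\#\{D_1\in\Sym^{n-\deg D_0}V(\bF_q):D_0+D_1\text{ is allowed at }b\}+o(q^{dn}).\]
Only finitely many pairs $(b,V)$ occur. After division by $q^{dn}$, each term converges by Lemma \ref{lemsieve} and is $O(q^{-d\deg D_0})$. These bounds are summable over thin $D_0$, so dominated convergence gives (v). This completes the proof of Theorem \ref{main}.
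\end{proof}

\section{The proof for infinitely many conditions}\label{secinfinite}

We now use the notation of Theorem \ref{open}. For $n\geq k$, let $W_n^{(k)}$ consist of the cycles all of whose degree $k$ subcycles lie in $W_k$. For $n<k$, let it consist of the degree $n$ subcycles of members of $W_k$. These spaces come from a smooth configuration family, which is not split because $X$ is irreducible. So they are homologically and motivically stable.

\begin{lemma}\label{lemmobius}
If $X$ satisfies MSSP, then $\bL^{-dn}[W^{(k)}_n]$ converges in the dimension topology.
\end{lemma}

\begin{proof}
Define classes $\mu_n$ by $\sum[W_n^{(k)}]t^n=(\sum\mu_nt^n)(\sum[\Sym^nX]t^n)$. It suffices to show that $\mu_n$ is a combination of varieties of dimension at most $dn-n/k$. Explicitly,
\[\mu_n=\sum_{p\geq0}(-1)^p\sum[W_{l_0}^{(k)}\times\Sym^{l_1}X\times\cdots\times\Sym^{l_p}X],\]
where $l_0+\cdots+l_p=n$ and $l_1,\ldots,l_p\geq1$. Each term is quasi-finite over $\Sym^nX$. By Lemma \ref{lemcircuit}, the cycles in which every point lies in a circuit form a constructible set of dimension at most $dn-n/k$. We show that the terms cancel over its complement.

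Let $D$ be a scheme-theoretic point of the complement. The fibers over $D$ are finite sets with an action of the absolute Galois group of its residue field. For an open subgroup $H$, the alternating number of $H$-fixed points is
\[\sum_{D'\leq D}\mu_H(D')\,\mathbf 1[D-D'\in W^{(k)}].\]
Here $D'$ runs over $H$-stable geometric cycles, and $\mu_H$ is the M\"obius function of the free commutative monoid on the $H$-orbits. Some orbit $P$ in the support of $D$ meets no circuit. The indicator does not depend on the multiplicity of $P$ in $D'$, so the sum vanishes.

A finite Galois set is determined by its numbers of fixed points. So the reduced fibers of the even and the odd terms over $D$ are isomorphic. Spreading out these isomorphisms and using Noetherian induction proves the cancellation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
For $n\geq k$, every cycle in the closed subset $F_n=W_n^{(k)}\setminus W_n$ contains a member of some $Z_m$ with $m>k$. Therefore
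\[\codim F_n\geq\min_{m>k}\codim Z_m.\]
If (iii) holds, this bound tends to infinity with $k$, uniformly in $n$. The spaces $W_n^{(k)}$ are rational homology manifolds. So for large $k$ they have the same homology as $W_n$ in any given degree, and the same normalized class modulo any given step of the dimension filtration. This gives (i) and (ii). Under MSSP, Lemma \ref{lemmobius} also gives convergence in the dimension topology, which in turn implies (ii).

Suppose instead that $c=\liminf\codim Z_m$ is finite. Note that $c\geq1$. Choose $k$ with $\codim Z_m\geq c$ for all $m>k$. For each $m$ with $k<m\leq n$ and $\codim Z_m=c$, take a generic point $z$ of a codimension $c$ component of $Z_m$, over a countable field of definition. Add $n-m$ independent generic points of $X$ to obtain a cycle $D_m$.

Every subcycle of $D_m$ of degree less than $m$ specializes to a proper subcycle of $z$. It therefore lies in the open set $\bigcup_l W_l$. So $m$ is the least degree of a forbidden subcycle of $D_m$. It follows that the $D_m$ are generic points of distinct codimension $c$ components of $F_n$. Hence the number $a_n$ of such components tends to infinity.

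In the exact sequence $H^{2c-1}(W_n;\bQ)\to\bQ^{a_n}\to H^{2c}(W_n^{(k)};\bQ)$, the last term has bounded dimension. So (i) fails. The weight $-2c$ part of $\bL^{-dn}[F_n]$ has dimension $a_n$, while $W_n^{(k)}$ is motivically stable. So (ii) fails as well.
\end{proof}

\section{A counterexample with data on pairs}\label{seccounter}

Variables attached to pairs can record a total order along a divisor. That divisor then parametrizes ordered configurations, even after we divide by $\fS_n$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $X$ be the blow-up of $\mathbb G_m\times\bA^1$ at $(1,0)$. Then $[X]=\bL^2$ and $H^1(X;\bQ)=\bQ$. Let $Y_n$ parametrize a scalar $t$, points $x_1,\ldots,x_n\in X$, and scalars $z_{ij}=-z_{ji}$ and $w_{ij}=w_{ji}$ for $i\neq j$, subject to
\[tw_{ij}=z_{ij}^2-1,\qquad(t,\ z_{ij}-z_{jl},\ z_{jl}-z_{li})\neq(0,0,0)\quad\text{for distinct }i,j,l.\]
The map $t\colon Y_n\to\bA^1$ is smooth with irreducible generic fiber, so $Y_n$ is smooth and irreducible. Put $p=\binom n2$. The locus $t\neq0$ is $\mathbb G_m\times X^n\times V$, where $V=\bigwedge^2\bC^n$. Where $t=0$, the signs $z_{ij}$ define a tournament with no cyclic triple, that is, a total order. So $C_n$ is the union of an open set and a divisor,
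\[C_n^\circ=\mathbb G_m\times(X^n\times V)/\fS_n,\qquad C_n\setminus C_n^\circ\cong X^n\times\bA^p.\]

The open set has the rational cohomology of $\mathbb G_m\times\Sym^nX$, which has bounded dimension in each degree. The Gysin sequence $H^2(C_n^\circ)\to H^1(X^n)\to H^3(C_n)$ gives $\dim H^3(C_n;\bQ)\geq n-O(1)$.

For odd $q$, every twisted form of $V$ has $q^p$ points, and $\#\Sym^nX(\bF_q)=q^{2n}$. Hence $\#C_n(\bF_q)=(q-1)q^{2n+p}+q^{2n+p}=q^{\dim C_n}$.

It remains to show that $\bL^{-2n-p}[(X^n\times V)/\fS_n]\to1$. Let $V'=(\bA^n)^n$, with $\fS_n$ permuting the $n$ factors. The non-free loci in $V$ and $V'$ have codimension at least $(n-2)/2$. Over the free locus of $V$, the quotient $(X^n\times V\times V')/\fS_n$ is a vector bundle on $(X^n\times V)/\fS_n$, and the same holds with $V$ and $V'$ exchanged. So the normalized classes of $(X^n\times V)/\fS_n$ and $(X^n\times V')/\fS_n$ differ by a sequence tending to $0$. The second variety is $\Sym^n(X\times\bA^n)$. Its class is $[\Sym^n\bA^{n+2}]=\bL^{n(n+2)}$ by \cite[Lemma 4.4]{Go}, since symmetric powers depend only on the class in $K_0(\mathrm{Var})$.
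\end{proof}

\end{document}
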